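\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
\title{Four nodes obstruct total reality\\ near the tropical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
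\maketitle

\begin{abstract}
We prove that, for every $\delta\ge4$, in every degree, and for every real
configuration of points near the tropical limit, some of the irreducible
$\delta$-nodal plane curves through the points are imaginary. In particular,
this holds for rational curves of any degree $d\ge5$. On the hyperboloid,
rational curves of bidegree $(a,b)$ can all be real near the tropical limit if
and only if $\min(a,b)\le2$. We also show that floor decomposition never
attains Welschinger's lower bound for plane curves of degree $d\ge5$.
\end{abstract}

\section*{Introduction}

Fulton \cite[Section 7.2]{F} asked how many solutions of an enumerative problem
can be real. A problem is called {\it maximal} if all its solutions are real for
a suitable generic choice of real constraints. Maximal problems include the
count of conics tangent to five conics \cite{RTV}, all Schubert problems on
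Grassmannians \cite{V}, and the counts of lines and conics meeting linear
subspaces (see \cite{BP}). For the {\it Severi problem}, which counts
irreducible plane curves of degree $d$ with $\delta$ nodes through
$d(d+3)/2-\delta$ points, the question is open in general. The twelve rational
cubics through eight points can all be real \cite{DK}. At the other extreme, the
number of real rational curves through $3d-1$ real points is at least the
Welschinger invariant $W_d$ \cite{W}, and one asks whether this bound is
attained. The minimum is known for $d\le4$ (see \cite{DK} and the account of
Rey's work in \cite{BP}).

The main general source of configurations for which the real solutions can be
counted is the correspondence theorem of Mikhalkin \cite{M}, proved by other
means by Shustin \cite{S}. One picks a generic configuration in the tropical
plane, together with signs, and counts the real lifts of each tropical curve
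through it. The maximality results of \cite{BP} are obtained by a higher
dimensional version of this method. For the Severi problem, the standard
vertically stretched configurations fail to be maximal as soon as an edge of
weight $3$ appears. But they form a very small part of all tropical
configurations, and the number of real lifts changes from one chamber to
another. This leaves the question of whether {\it some} tropical configuration,
with {\it some} signs, is maximal.

We answer this question in the negative for all $\delta\ge4$, whatever the
degree and the genus (Theorem \ref{t1}). Let us be explicit about the scope of
the result: it does not settle Fulton's question for arbitrary configurations.
It shows that a maximal configuration with $\delta\ge4$, if one exists, must
satisfy one of finitely many monomial relations up to a bounded factor. Thus it
cannot be found by lifting a generic tropical configuration.

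The proof has three steps. First, we prescribe an arbitrary set of $\delta$
interior lattice points of the Newton polygon. Through every generic tropical
configuration there passes a curve dual to a triangulation whose vertices are
exactly the remaining lattice points. This is a form of the tropical Cramer rule
\cite{RST}; curves dual to triangulations are also those responsible for the top
coefficient of the refined invariants \cite{IM}. Second, if all lifts of this
curve are real, then each omitted point is the midpoint of an edge of lattice
length $2$. We deduce this from Shustin's description of the lifts; general
formulas for the number of real lifts are given in \cite{M,AB}. Third, four
points forming a square next to a corner of the polygon can never all be such
midpoints.

The same description of the lifts yields two complements. Curves of bidegree
$(2,b)$ on the hyperboloid can all be real (Theorem \ref{t2}), which completes
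the answer for rational curves on that surface. Further, vertically stretched
configurations never attain the bound $W_d$ for $d\ge5$ (Theorem \ref{t3}). For
points lying on the toric boundary, the sharpness of the Welschinger bound near
the tropical limit has been studied by Pasquer \cite{P}.

Section \ref{s1} contains the definitions and the statements. In Section
\ref{s2} we recall the correspondence theorem and establish the lemmas on
tropical curves and their real lifts. The theorems are proved in Section
\ref{s3}.

\section{Setting and statements}\label{s1}

\subsection{Enumerative problems and the tropical limit}

Let $\Delta\subset\R^2$ be a convex lattice polygon with $p$ interior lattice
points, and let $\Tor(\Delta)$ be the associated toric surface with its standard
real structure. Fix $0\le\delta\le p$ and put
$$n=|\Delta\cap\Z^2|-1-\delta\ .$$
Consider a configuration $\bw=(w_1,\dots,w_n)$ of points $w_i=(x_i,y_i)$ of the
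torus. We denote by $\cC(\bw)$ the set of irreducible curves in $\Tor(\Delta)$
that have Newton polygon $\Delta$, have $\delta$ nodes as their only
singularities, and pass through $\bw$. There is a nonempty Zariski open set of
configurations, defined over $\Q$, on which $\cC(\bw)$ is finite and of constant
cardinality. We call these configurations {\it generic}. A generic configuration
$\bw\in((\R^*)^2)^n$ is {\it maximal} if all curves in $\cC(\bw)$ are real.

Put $\Log\bw=(\log|x_i|,\log|y_i|)_{1\le i\le n}\in\R^{2n}$. Let $\cL$ be a
finite set of nonzero integral linear forms on $\R^{2n}$, and let $C>0$. We call
$\bw$ {\it $(\cL,C)$-separated} if
$$|\ell(\Log\bw)|>C\quad\text{for all}\ \ell\in\cL\ .$$
A statement is said to hold {\it near the tropical limit} if, for some $\cL$ and
$C$, it holds for all generic $(\cL,C)$-separated real configurations. No
condition is imposed on the signs of the coordinates. For example, the
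configuration $w_i=(\xi_it^{-X_i},\eta_it^{-Y_i})$ is $(\cL,C)$-separated for
all small $t>0$, whenever $\xi_i,\eta_i\in\R^*$ and the exponents avoid the
hyperplanes $\ell=0$, $\ell\in\cL$.

We call the problem $(\Delta,\delta)$ {\it tropically maximal} if it admits an
$(\cL,C)$-separated maximal configuration for every $\cL$ and $C$.

\subsection{Results}

\begin{theorem}\label{t1}
Suppose that $\Delta$ lies in the quadrant $\R_{\ge0}^2$ and contains the set
$$Q=\{(1,1),(2,1),(1,2),(2,2)\}$$
in its interior. Let $4\le\delta\le p$. Then, near the tropical limit, the set
$\cC(\bw)$ contains at least $2\binom{p-4}{\delta-4}$ imaginary curves. In
particular, $(\Delta,\delta)$ is not tropically maximal.
\end{theorem}

The hypothesis holds for the triangle $\Delta_d$ with vertices $(0,0)$, $(d,0)$,
$(0,d)$ if $d\ge5$, and for the rectangle $[0,a]\times[0,b]$ if $a,b\ge3$. After
a unimodular affine transformation, it also holds for any polygon that has a
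smooth vertex whose two sides have lattice length at least $5$.

\begin{theorem}\label{t2}
For $\Delta=[0,2]\times[0,b]$ with $b\ge2$, and any $0\le\delta\le b-1$, the
problem $(\Delta,\delta)$ is tropically maximal.
\end{theorem}

An irreducible plane curve with at least four nodes has degree at least $5$. In
bidegree $(1,b)$ the problem is linear and has one solution. Hence the two
theorems give the following.

\begin{corollary}
No Severi problem in $\PP^2$ with $\delta\ge4$ is tropically maximal. The count
of rational curves of bidegree $(a,b)$, $a,b\ge1$, in $\PP^1\times\PP^1$ is
tropically maximal if and only if $\min(a,b)\le2$.
\end{corollary}

Given a positive integer $D$, we call $\bw$ {\it $D$-stretched} if
$|y_{i+1}/y_i|\ge|x_j/x_k|^D$ for all $i<n$ and all $j,k$. These are the
configurations used in floor decomposition \cite{BM}.

\begin{theorem}\label{t3}
Let $d\ge5$, and let $D$ be sufficiently large in terms of $d$. Then, near the
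tropical limit, every $D$-stretched configuration of $3d-1$ real points lies on
at least $W_d+4$ real irreducible rational curves of degree $d$.
\end{theorem}

\section{Tropical curves and their real lifts}\label{s2}

\subsection{Puiseux series}

Let $\K_\R$ be the field of convergent real Puiseux series in $t$, ordered so
that $t$ is a positive infinitesimal. It is real closed, and $\K=\K_\R(\sqrt{-1})$
is algebraically closed. For $c=\gamma t^{-v}+\dots$ with $\gamma\ne0$, we put
$\Val c=v$ and call $\gamma$ the {\it leading coefficient} of $c$. A curve over
$\K$ is called real if it is defined over $\K_\R$.

\begin{lemma}\label{transfer}
Let $Z\subset((\R^*)^2)^n$ be semialgebraic, and let $\cL$ be a finite set of
nonzero integral linear forms. Then $Z$ contains an $(\cL,C)$-separated
configuration for every $C$ if and only if the extension $Z(\K_\R)$ contains a
configuration $\bw$ with $\ell(\Val\bw)\ne0$ for all $\ell\in\cL$.
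\end{lemma}

{\bf Proof.} Let $\bw^\ell$ be the Laurent monomial in the coordinates of $\bw$
whose exponents are the coefficients of $\ell$. Let $\Phi(\eps)$ be the first
order formula saying that some $\bw\in Z$ satisfies
$\min(|\bw^\ell|,|\bw^{-\ell}|)<\eps$ for all $\ell\in\cL$. The first condition
of the lemma means that $\Phi(\eps)$ holds over $\R$ for all $\eps>0$. By the
Tarski--Seidenberg principle it then holds over $\K_\R$ for $\eps=t$, which
gives the second condition. Conversely, the second condition gives $\Phi(\eps)$
over $\K_\R$, and hence over $\R$, for each real $\eps>0$.
\proofend

The generic configurations with a given number of real, or of imaginary, curves
in $\cC(\bw)$ form a semialgebraic set. Its extension to $\K_\R$ is described by
the same condition.

\subsection{The correspondence theorem}

Let $F=\sum c_\omega z^\omega$ be a polynomial over $\K$ with Newton polygon
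$\Delta$. We scale it so that $c_\omega=1$ at a fixed vertex of $\Delta$. Its
tropical curve is the corner locus of the function
$v\mapsto\max_\omega(\Val c_\omega+\langle\omega,v\rangle)$. Let $h$ be the
least concave function on $\Delta$ with $h(\omega)\ge\Val c_\omega$. Its domains
of linearity form the subdivision of $\Delta$ dual to the tropical curve. Denote
by $c^0_\omega$ the coefficient of $t^{-h(\omega)}$ in $c_\omega$. For a cell or
an edge $\tau$ of the subdivision, put
$$F_\tau=\sum_{\omega\in\tau}c^0_\omega z^\omega\ .$$

Fix $\bw\in((\K_\R^*)^2)^n$. A tropical curve $T$ with Newton polygon $\Delta$
that passes through all the points $\Val w_i$ will be called {\it simple} if
\begin{itemize}
\item its dual subdivision consists of triangles and parallelograms;
\item every lattice point of $\partial\Delta$ is a vertex of the subdivision;
\item the number of vertices minus the number of parallelograms is $n+1$.
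\end{itemize}
Its multiplicity $\mult T$ is the product of the lattice areas of the triangles.
The curve $T$ is {\it irreducible} if it remains connected after the two
branches are separated at each vertex dual to a parallelogram. A {\it lift} of
$T$ is a $\delta$-nodal curve over $\K$ that has Newton polygon $\Delta$, passes
through $\bw$, and has $T$ as its tropical curve.

Suppose that all sides of the parallelograms are primitive, and that each
$\Val w_i$ lies inside an edge of $T$, but not at its midpoint. Let $\sigma_i$
be the dual edge. A set of {\it lifting data} for $T$ consists of the following.
\begin{enumerate}
\item[(L1)] A {\it limit system}. This is a collection of complex numbers
$c^0_\omega$, $\omega\in\Delta\cap\Z^2$, nonzero at the vertices of the
subdivision and equal to $1$ at the fixed vertex, with three properties.
\begin{itemize}
\item For each triangle $\tau$, the polynomial $F_\tau$ defines a reduced
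irreducible rational curve in $\Tor(\tau)$ with exactly one local branch at each
of the three toric divisors.
\item For each parallelogram $\tau$, the polynomial $F_\tau$ is a product of two
binomials and a monomial.
\item For each $i$, the polynomial $F_{\sigma_i}$ vanishes at the pair of
leading coefficients of $w_i$.
\end{itemize}
\item[(L2)] A number $\lambda_\sigma$ for each edge $\sigma$ of lattice length
$m\ge2$. Such an edge is a common side of two triangles $\tau_\pm$. Make a
unimodular monomial change of coordinates, and divide by a monomial, so that
$\sigma=[(0,0),(m,0)]$ and $\tau_+$ lies above $\sigma$. Then
$F_\sigma=b(x-\xi)^m$. The coefficient of $y^{\pm1}$ in $F_{\tau_\pm}$ takes a
nonzero value $a_\pm$ at $x=\xi$. The number $\lambda_\sigma$ is any root of
\begin{equation}\lambda^m=a_+a_-/b^2\ .\label{e1}\end{equation}
\item[(L3)] A number $\mu_i$ for each $i$ such that $\sigma_i$ has length
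$m\ge2$. In the coordinates of (L2), let $(\xi,\eta)$ be the leading
coefficients of $w_i$. The number $\mu_i$ is any root of
\begin{equation}b\mu^m+a_\pm\eta^{\pm1}=0\ ,\label{e2}\end{equation}
where the sign is that of the triangle whose dual vertex is nearer to
$\Val w_i$.
\end{enumerate}
In the terminology of \cite{S}, the number $\lambda_\sigma$ encodes the
deformation pattern $a_+y+bP(x)+a_-y^{-1}$ along $\sigma$, where
$P=x^m-m\lambda_\sigma x^{m-2}+\dots$ is a rescaled Chebyshev polynomial.

We use the correspondence theorem in the following form. The first part is due
to Mikhalkin \cite{M} and Shustin \cite{S}. The second part is Shustin's
description of the lifts \cite[Section 3]{S}; see also
\cite[Section 2.5]{IMS}.

\begin{proposition}\label{corr}
There is a finite set $\cL_0$ of nonzero integral linear forms, depending only
on $\Delta$ and $\delta$, with the following properties. Let
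$\bw\in((\K_\R^*)^2)^n$ be generic, with $\ell(\Val\bw)\ne0$ for all
$\ell\in\cL_0$.
\begin{enumerate}
\item[(1)] The set $\cC(\bw)$ is the set of lifts of irreducible simple tropical
curves. Such a curve $T$ has exactly $\mult T$ lifts. The points $\Val w_i$ lie
inside distinct edges of $T$, and not at their midpoints.
\item[(2)] If, moreover, all sides of the parallelograms dual to $T$ are
primitive, then the lifts of $T$ are in bijection with the sets of lifting data.
\end{enumerate}
\end{proposition}

The data of a lift are leading coefficients of its equation, before and after a
translation of the coordinate $x$ determined by that equation, and of the
translated points. Hence the bijection commutes with complex conjugation. Thus
{\it a lift is real if and only if its data are real}.

We include in $\cL_0$ the forms $\Val x_j-\Val x_k$, $j\ne k$. In the rest of
Section \ref{s2}, the configuration $\bw$ is as in Proposition \ref{corr}.

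\subsection{Curves dual to triangulations}

\begin{lemma}\label{cramer}
There is a finite set $\cL_1$ of nonzero integral linear forms, depending only
on $\Delta$ and $\delta$, with the following property. Suppose that
$\ell(\Val\bw)\ne0$ for all $\ell\in\cL_1$. Then, for every set $S$ of $\delta$
interior lattice points of $\Delta$, there is an irreducible simple curve $T_S$
dual to a triangulation with vertex set $A=(\Delta\cap\Z^2)\setminus S$.
\end{lemma}

{\bf Proof.} Put $v_i=\Val w_i$. Any four lattice points of $\Delta$ satisfy a
nontrivial integral relation $\sum k_j\omega_j=0$, $\sum k_j=0$. Choose $B\ge1$
such that this relation can always be taken with $\sum|k_j|\le B$. Let $\cL_1$
consist of all nonzero forms
\begin{equation}
\sum_{i=1}^n l_i\langle\alpha_i-\beta_i,v_i\rangle,\qquad
\alpha_i,\beta_i\in\Delta\cap\Z^2,\quad l_i\in\Z,\quad|l_i|\le B\ .\label{e3}
\end{equation}

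Since $|A|=n+1$, there is a nonzero polynomial
$G=\sum_{\omega\in A}g_\omega z^\omega$ over $\K$ that vanishes at $\bw$. Put
$\nu(\omega)=\Val g_\omega$, with $\Val0=-\infty$. Let $M_i\subset A$ be the set
on which $\nu(\omega)+\langle\omega,v_i\rangle$ is maximal. The equality
$G(w_i)=0$ implies $|M_i|\ge2$. Choose distinct $\alpha_i,\beta_i\in M_i$ for
each $i$. Then
\begin{equation}
\nu(\beta_i)-\nu(\alpha_i)=\langle\alpha_i-\beta_i,v_i\rangle\ .\label{e4}
\end{equation}

Consider the graph on $A$ with the $n$ edges $\{\alpha_i,\beta_i\}$. Summing
(\ref{e4}) along a cycle of this graph would make a nonzero form (\ref{e3})
vanish. So, for every choice of the pairs, the graph has no cycles, and is
therefore a spanning tree of $A$. In particular, all $g_\omega$ are nonzero, and
the Newton polygon of $G$ is $\Delta$.

We claim that $|M_i|=2$. Removing the $i$-th edge splits the tree into two
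components. If $M_i$ had three elements, two of them would lie in one component,
and choosing them as the $i$-th pair would create a cycle. Hence each segment
$[\alpha_i,\beta_i]$ is an edge of the subdivision dual to the tropical curve
$T_S$ of $G$. It follows that the vertex set of this subdivision is exactly $A$.

Suppose that a cell has at least four vertices. Take four of them,
$\omega_1,\dots,\omega_4$, and a relation $(k_j)$ as above. On the vertices of a
cell, $\nu$ agrees with an affine function, so $\sum k_j\nu(\omega_j)=0$. The
nonzero $0$-chain $\sum k_j[\omega_j]$ has degree zero. Hence it is the boundary
of a $1$-chain of the tree,
$$\sum_j k_j[\omega_j]=\sum_i l_i([\beta_i]-[\alpha_i])\ ,$$
where the integers $l_i$ are not all zero and $|l_i|\le B$. By (\ref{e4}), a
nonzero form (\ref{e3}) vanishes, a contradiction.

Thus the subdivision is a triangulation with $n+1$ vertices, among which are all
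lattice points of $\partial\Delta$. So $T_S$ is simple. It is irreducible, since
there are no parallelograms.
\proofend

\begin{lemma}\label{midpoints}
Let $T$ be a simple curve dual to a triangulation, and suppose that all lifts of
$T$ are real. Then every lattice point of $\Delta$ is either a vertex of the
triangulation or the midpoint of an edge of lattice length $2$.
\end{lemma}

{\bf Proof.} Since $\mult T>0$, a limit system exists. Every limit system can be
completed to lifting data by arbitrary roots of (\ref{e1}) and (\ref{e2}). So,
by Proposition \ref{corr}(2), all limit systems are real, and all roots of
(\ref{e1}) are real. Consequently, every edge has length $1$ or $2$, and
\begin{equation}
a_+a_->0\quad\text{for every edge of length $2$ and every limit system.}
\label{e5}
\end{equation}
It remains to show that no triangle has an interior lattice point.

Let a triangle $\tau$ have side vectors $m_1u_1$, $m_2u_2$, $m_3u_3$ with zero
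sum, where the $u_j$ are primitive and $m_1\ge m_2\ge m_3$. If two of the
lengths $m_j$ are even, so is the third. Hence $(m_1,m_2,m_3)$ is $(1,1,1)$,
$(2,1,1)$, or $(2,2,2)$. In each case $u_3\in\Z u_1+\Z u_2$. Put
$$H=\{\zeta\in(\C^*)^2\ :\ \zeta^{u_1}=\zeta^{u_2}=1\}\ .$$
This group has order $k=|\det(u_1,u_2)|$. It is cyclic, being a finite subgroup
of the one-dimensional torus $\zeta^{u_1}=1$.

Fix a limit system and a vertex $\omega_0$ of $\tau$. For $\zeta\in H$, put
$$F_\tau^\zeta(z)=\zeta^{-\omega_0}F_\tau(\zeta z)\ .$$
The polynomials $F_\tau^\zeta$ and $F_\tau$ have the same coefficients on
$\partial\tau$, and their curves differ by a translation in the torus. So
replacing $F_\tau$ by $F^\zeta_\tau$, and changing nothing in the other
triangles, gives again a limit system.

Both systems are real. Conjugating, we obtain
$F_\tau^\zeta=F_\tau^{\zeta^{-1}}$. Thus the translation by $\zeta^2$ preserves
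the rational curve $F_\tau=0$. On the normalization of this curve it fixes the
three points lying over the toric divisors, and hence it acts trivially. A
translation with a fixed point in the torus is trivial, so $\zeta^2=1$. Since
$H$ is cyclic, $k\le2$.

Suppose that $k=2$. Then $u_1\equiv u_2\pmod2$, so $u_1+u_2$ is not primitive.
This excludes $m_1=m_2=m_3$, and therefore $\tau$ has a side $\sigma$ of length
$2$. Use the coordinates of (L2) for $\sigma$, with $\tau=\tau_+$. The
nontrivial element of $H$ is $\zeta=(1,-1)$, and
$F_\tau^\zeta(x,y)=F_\tau(x,-y)$. Passing to this polynomial changes the sign of
$a_+$ and preserves $a_-$, which contradicts (\ref{e5}).

Hence $k=1$, and $\tau$ is unimodularly equivalent to the triangle with vertices
$(0,0)$, $(m_1,0)$, $(0,m_2)$. As $m_1,m_2\le2$, it has no interior lattice
points.
\proofend

\begin{lemma}\label{square}
Let $\Delta$ and $Q$ be as in Theorem \ref{t1}. There is no lattice
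triangulation of $\Delta$ in which each point of $Q$ is the midpoint of an edge
of lattice length $2$.
\end{lemma}

{\bf Proof.} Suppose that there is one. The edge through $s\in Q$ has the form
$[s-u,s+u]$, where $u$ is primitive. Its endpoints lie in $\R^2_{\ge0}$. They do
not belong to $Q$, since the points of $Q$ are not vertices.

For $s=(1,1)$, the vector $\pm u$ is one of $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$.
The first three give an endpoint in $Q$. So the triangulation contains the edge
$$\sigma=[(2,0),(0,2)]\ .$$

For $s=(2,1)$, the vector $\pm u$ is either $(1,0)$ or $(r,1)$ with $|r|\le2$.
The vectors $(1,0)$, $(0,1)$, $(-1,1)$ give an endpoint in $Q$. The vectors
$(1,1)$ and $(2,1)$ give the segments $[(1,0),(3,2)]$ and $[(0,0),(4,2)]$. These
cross $\sigma$ at $(3/2,1/2)$ and $(4/3,2/3)$, respectively. So the edge through
$(2,1)$ is $[(4,0),(0,2)]$.

By symmetry, the edge through $(1,2)$ is $[(2,0),(0,4)]$. The last two edges
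cross at $(4/3,4/3)$, a contradiction.
\proofend

\begin{remark}
The fourth point is needed in Lemma \ref{square}: the points $(1,1)$, $(2,1)$,
$(1,2)$ are the midpoints of the sides of the triangle with vertices $(2,0)$,
$(2,2)$, $(0,2)$. We make no claim about plane curves with $\delta\le3$.
\end{remark}

\subsection{Floor decomposed curves}\label{floors}

Let $\Delta$ be $\Delta_d$ or a rectangle $[0,a]\times[0,b]$, and write
$\Val w_i=(X_i,Y_i)$. We recall the floor decomposition of Brugall\'e and
Mikhalkin \cite{BM}. Suppose that
\begin{equation}
Y_{i+1}-Y_i\ge D\max_{j,k}|X_j-X_k|\quad\text{for all}\ i<n\ ,\label{e6}
\end{equation}
where $D$ is large enough in terms of $\Delta$. Then every irreducible simple
curve is a union of {\it floors} and {\it elevators}. A floor is the graph of a
piecewise linear function with integer slopes, the leftmost slope being $0$. An
elevator is a weighted vertical segment joining two floors, or a vertical ray of
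weight $1$. Each floor and each elevator contains exactly one point $\Val w_i$,
and we label it by $i$.

The labels increase upwards along the elevators. At each floor, the total weight
of the elevators attached from below exceeds that of the elevators attached from
above by $1$ for $\Delta_d$, and by $0$ for a rectangle. Conversely, every
connected labelled weighted graph of floors and elevators with these properties,
and with the prescribed degree and genus, comes from such a curve. These graphs
are the {\it marked floor diagrams}.

For a floor $j$, let $E_j$ be the set of elevators of odd weight attached to it.
For any label $i\notin E_j$, put
$$s_j(i)=\sign\Big(y_i\prod_{e\in E_j}(x_i-x_e)\Big)\ ,$$
the sign being taken in the ordered field $\K_\R$.

\begin{lemma}\label{signs}
Assume (\ref{e6}). Let $T$ be an irreducible simple curve whose elevators have
weights at most $2$, and whose elevators of weight $2$ cross no floor. Suppose
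that $s_j(i)=s_j(j)$ whenever an elevator $i$ of weight $2$ is attached to a
floor $j$. Then all lifts of $T$ are real.
\end{lemma}

{\bf Proof.} The sides of the parallelograms are primitive, so Proposition
\ref{corr}(2) applies. For a floor $j$, consider the function
$$\varphi_j(x)=y_j\prod_e\Big(\frac{x-x_e}{x_j-x_e}\Big)^{m_e}\in\K_\R(x)\ .$$
Here $e$ runs over all elevators attached to $j$. The exponent $m_e$ is the
weight of $e$ if $e$ lies below the floor, and minus the weight otherwise. By
the balancing condition, the non-vertical part of the tropicalization of the
graph $y=\varphi_j(x)$ is the floor $j$.

Take any limit system, and let $\xi_e$ be the leading coefficient of $x_e$. The
truncations to opposite sides of a parallelogram have the same root. Hence the
truncation to each edge dual to a piece of the elevator $e$ has the root
$\xi_e$. The triangle dual to the vertex where $e$ meets the floor $j$ has a
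horizontal side and height $1$. So its limit curve has the form
$$y=\kappa x^r(x-\xi_e)^{m_e},\qquad\kappa\in\C^*\ ,$$
where the integer $r$ is determined by the triangle. The constants $\kappa$ at
consecutive vertices of the floor determine each other, and the point $w_j$
fixes them all. Therefore the limit system is unique, and hence real. The
initial forms of the graph $y=\varphi_j(x)$ satisfy the same conditions, so they
define these limit curves.

Now let an elevator $i$ of weight $2$ join a lower floor $j$ to an upper floor
$k$. In the notation of (L2), the numbers $-a_-/b$ and $-b/a_+$ are the leading
coefficients of the values at $x=x_i$ of $\varphi_j(x)(x-x_i)^2$ and
$\varphi_k(x)(x-x_i)^{-2}$, respectively. Their signs are
$$s_j(i)s_j(j)\sign y_i\qquad\text{and}\qquad s_k(i)s_k(k)\sign y_i\ .$$
By assumption, both are equal to $\sign y_i=\sign\eta$. Thus $a_+a_->0$ and
$-a_\pm\eta^{\pm1}/b>0$. So all roots of (\ref{e1}) and (\ref{e2}) are real.
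\proofend

\section{Proofs of Theorems \ref{t1}, \ref{t2}, and \ref{t3}}\label{s3}

\subsection{Proof of Theorem \ref{t1}}

Put $\cL=\cL_0\cup\cL_1$. Let $\bw\in((\K_\R^*)^2)^n$ be generic, with
$\ell(\Val\bw)\ne0$ for all $\ell\in\cL$. There are $\binom{p-4}{\delta-4}$ sets
$S$ of $\delta$ interior lattice points that contain $Q$. For each of them,
Lemma \ref{cramer} provides an irreducible simple curve $T_S$. These curves are
distinct, since their triangulations have different vertex sets.

No point of $Q$ is a vertex of the triangulation dual to $T_S$. If all lifts of
$T_S$ were real, then by Lemma \ref{midpoints} each point of $Q$ would be the
midpoint of an edge of length $2$. This contradicts Lemma \ref{square}. Hence
$T_S$ has an imaginary lift, and its conjugate is a second one. So $\cC(\bw)$
contains at least $2\binom{p-4}{\delta-4}$ imaginary curves.

Let $Z$ be the set of generic real configurations with fewer than
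$2\binom{p-4}{\delta-4}$ imaginary curves. By Lemma \ref{transfer}, there is a
constant $C$ such that $Z$ contains no $(\cL,C)$-separated configuration.
\proofend

\subsection{Proof of Theorem \ref{t2}}

Let $\cL\supset\cL_0$ be any finite set of nonzero integral linear forms. Choose
rational numbers $X_1<\dots<X_n$ and $Y_1,\dots,Y_n$ that satisfy (\ref{e6}) and
avoid the hyperplanes $\ell=0$, $\ell\in\cL$. Put $w_i=(t^{-X_i},t^{-Y_i})$, and
add real terms of higher order to make $\bw$ generic. Then $x_1<\dots<x_n$ and
$y_i>0$ in $\K_\R$.

Let $T$ be an irreducible simple curve. The elevators that pass between two
consecutive floors have total weight $2$, so all weights are at most $2$.
Suppose that an elevator $i$ has weight $2$. Then no other elevator passes
between the two floors that it joins. Nor is there a floor between them: such a
floor would have no elevator attached to it, and $T$ would be reducible. Hence
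the elevator crosses no floor, and it joins the floors $i-1$ and $i+1$.

For $j=i\pm1$, no $x_e$ lies strictly between $x_i$ and $x_j$, and
$y_iy_j>0$. Thus $s_j(i)=s_j(j)$. By Lemma \ref{signs}, all lifts of $T$ are
real. So all curves in $\cC(\bw)$ are real. It remains to apply Lemma
\ref{transfer} to the set of maximal configurations.
\proofend

\subsection{Proof of Theorem \ref{t3}}

Here $\Delta=\Delta_d$, $\delta=(d-1)(d-2)/2$, and $n=3d-1$. Take $D$ as in
Section \ref{floors}. Being $D$-stretched is a semialgebraic condition, and over
$\K_\R$ it implies (\ref{e6}). So, by Lemma \ref{transfer}, it is enough to find
$W_d+4$ real curves in $\cC(\bw)$ for every $\bw$ as in Proposition \ref{corr}
that satisfies (\ref{e6}).

By the tropical formula for the Welschinger invariant \cite{M,S}, the number
$W_d$ is a sum of terms $\pm1$, one for each irreducible simple curve of odd
multiplicity. So there are at least $W_d$ such curves. Each of them has a real
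lift, since complex conjugation acts on an odd number of lifts. It therefore
suffices to find a curve of multiplicity $4$ whose lifts are all real.

Renumber the points, preserving their order, by the integers from $1-3(d-5)$ to
$14$. For $i\in I=\{4,5,6,7,8\}$, put
$$f(i)=\sign\big(y_i(x_i-x_1)(x_i-x_2)(x_i-x_3)\big),\qquad
g(i)=\sign\big(y_i(x_i-x_{11})\big)\ .$$
At most two elements of $I$ are the first to take their value of $f$. At most
two are the last to take their value of $g$. Since $|I|=5$, some element is
neither. Hence there are $j<i<k$ in $I$ with
\begin{equation}f(j)=f(i),\qquad g(i)=g(k)\ .\label{e7}\end{equation}
Let $e,e'$ be the two remaining elements of $I$.

For $d=5$, consider the following marked floor diagram. The elevator $i$ has
weight $2$, and all other elevators have weight $1$.
\begin{center}
\begin{tabular}{c|c|c}
floor&elevators attached from below&elevator attached from above\\ \hline
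$j$&$1,\ 2,\ 3$&$i$\\
$k$&$i$&$11$\\
$9$&$e,\ e'$&$10$\\
$12$&$10,\ 11$&$13$\\
$14$&$13$&none
\end{tabular}
\end{center}
For $d>5$, add for each $r=0,\dots,d-6$ a floor with label $-3r$. Attach to it
the elevators $-3r-2$ and $-3r-1$ from below, and the elevator $-3r+1$ from
above, all of weight $1$.

In either case the diagram is a tree with $d$ floors and $d$ elevators that are
unbounded below. The labels increase upwards, and at each floor the weight from
below exceeds the weight from above by $1$. So the diagram defines an
irreducible simple rational curve $T$. Its only edge of weight greater than $1$
is the elevator $i$, and thus $\mult T=4$. This elevator crosses no floor,
because no floor has a label strictly between $j$ and $k$.

Finally, $E_j=\{1,2,3\}$ and $E_k=\{11\}$. So (\ref{e7}) says that
$s_j(i)=s_j(j)$ and $s_k(i)=s_k(k)$. By Lemma \ref{signs}, the four lifts of $T$
are real.
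\proofend

\end{document}
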